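\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Short Proofs for the Multiple Membranes Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Savin and Yu on the multiple membranes problem. The optimal $C^{1,1}$ estimate comes from one application of the maximum principle, with no growth estimate, no rescaling and no induction on the number of membranes. The classification of homogeneous solutions in the plane comes from integrating the equations against $e^{2i\omega}$.
\end{abstract}

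\maketitle

\tableofcontents

\section{Introduction}

Consider $N\ge2$ elastic membranes over a domain $\Omega\subset\R^d$, which may touch but may not cross. Under forces $f_1,\dots,f_N$, their heights at equilibrium minimise
$$\mathcal{F}(\{u_j\})=\int_\Omega\sum(|\nabla u_j|^2+2f_ju_j)\,dx$$
subject to $u_1\ge u_2\ge\dots\ge u_N$. This is the $N$-membranes problem. One wants to know how smooth the $u_j$ are, and what they look like where the free boundaries $\partial\{u_j>u_{j+1}\}$ meet.

Chipot and Vergara-Caffarelli \cite{CV} showed that solutions lie in $W^{2,q}_{loc}$ for all finite $q$, and Silvestre \cite{Sil} reached $C^{1,1}$ for two membranes. For general $N$, Savin and Yu \cite{SY1} proved two principal results: the $C^{1,1}$ estimate, and the classification of blow-up profiles in the plane. A monotonicity formula links the two. In this work we reprove all of these, using only classical facts about the Laplacian and Sobolev functions. Theorems 1.1--1.4 below correspond to the theorems with the same numbers in \cite{SY1}.

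\begin{thm}\label{T1}
Let $\{u_j\}$ solve the $N$-membranes problem in $\Omega$, with $f_j\in C^\alpha(\Omega)$ and $0<\alpha<1$. For every compact $K\subset\Omega$,
$$\max_j\|u_j\|_{C^{1,1}(K)}\le CN^2\max_j\big(\|u_j\|_{L^\infty(\Omega)}+\|f_j\|_{C^\alpha(\Omega)}\big),$$
where $C$ depends only on $d$, $\alpha$, $K$ and $\operatorname{dist}(K,\partial\Omega)$.
\end{thm}

The proof in \cite{SY1} starts from the quadratic growth of $u_j-u_{j+1}$ away from contact points, due to Lindgren and Razani \cite{LR}. It then finds, around each point, the scale at which the system splits, rescales, and inducts on $N$. The shorter version for constant forces in \cite[Lemma 2.1]{SY3} has the same structure. Quadratic growth and induction also enter the work of Wang and Zhou \cite{WZ}, which covers stationary solutions of quasilinear problems.

We argue instead with the partial sums $U_k=u_1+\dots+u_k$. The constraint says that $U_k$ is concave in $k$, and wherever this concavity is strict, $U_k$ solves a Poisson equation in $x$. As a result, second differences of $U_k$ in $x$ obey a minimum principle in the \emph{pair} of variables $(x,k)$, with $k(N-k)$ as a barrier. No boundary estimate is needed, because multiplying all membranes by one cut-off function preserves their order and keeps the forces H\"older continuous. The explicit factor $N^2$ is a by-product.

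Combining a one-sided bound on the Hessian with superharmonicity is the classical route to $C^{1,1}$ in the obstacle problem, see Frehse \cite{F} and Brezis--Kinderlehrer \cite{BK}. Evans and Friedman \cite{EF} use the same principle for systems arising in optimal switching. For three membranes with zero average, the partial sums are $u_1$ and $-u_3$, and Savin and Yu \cite[Section 3]{SY2} observed that this pair solves a system of obstacle problems with a comparison principle.

The remaining results involve the following conditions:
\begin{itemize}
\item[(NA)] $\sum u_j=0$ in $\Omega$;
\item[(CF)] each $f_j$ is constant;
\item[(ND)] $f_j-f_{j+1}\ge\theta>0$ for all $j<N$.
\end{itemize}
For $p\in\Omega$, set $T_{p,r}u_j(x)=r^{-2}u_j(p+rx)$ and
$$W(r)=\frac1{r^{d+2}}\int_{B_r(p)}\sum(|\nabla u_j|^2+2f_ju_j)-\frac2{r^{d+3}}\int_{\partial B_r(p)}\sum u_j^2.$$

\begin{thm}\label{T2}
Under (CF), every solution satisfies, for $0<r<\operatorname{dist}(p,\partial\Omega)$,
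$$W'(r)=\frac2{r^{d+2}}\int_{\partial B_r(p)}\sum\Big(\frac{\partial u_j}{\partial r}-\frac{2u_j}r\Big)^2.$$
\end{thm}

\begin{thm}\label{T3}
Under (NA) and (CF), let $p\in\Omega$ lie on all the free boundaries of a solution. Then every subsequential limit of $T_{p,r}u_j$ as $r\to0$ is homogeneous of degree $2$.
\end{thm}

For these two statements we simply carry out the computation of Weiss \cite{W}. It gives an identity, which contains the inequality obtained in \cite{SY1} from a radial competitor.

Following \cite{SY1}, a homogeneous solution in the plane is called \emph{connected} if, for each $k<N$, the set $\{u_k=u_{k+1}\}\cap\mathbb S^1$ has a non-isolated point.

\begin{thm}\label{T4}
Under (CF) and (ND), let $\{u_j\}$ be a connected solution in $\R^2$, homogeneous of degree $2$, with $0\in\partial\{u_j>u_{j+1}\}$ for all $j<N$. Then there are a unit vector $e$, a quadratic polynomial $P$ and real numbers $a_j,b_j$ such that
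$$u_j(x)=P(x)+a_j(x\cdot e)_+^2-b_j(x\cdot e)_-^2.$$
Moreover, every free boundary is the line $\{x\cdot e=0\}$.
\end{thm}

From \cite[Proposition 4.4]{SY1} we keep the idea of showing that the contact sets of one membrane with those below it are nested intervals. In \cite{SY1} it is combined with a convexity lemma in sectors, a rigidity corollary, a finiteness argument that produces a shortest interval, and a polynomial extension of the top membrane. We replace these by the formula
\begin{equation}\label{arc}
\int_a^be^{2i\omega}\,d\omega=\sin(b-a)\,e^{i(a+b)},
\end{equation}
which shows that nested intervals shorter than $\pi$ cannot cancel one another. This use of an orthogonality relation is in the spirit of the classical proofs of the four-vertex theorem.

Section 2 contains the Euler--Lagrange conditions and the proof of Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Section 3. Theorem \ref{T4} is proved in Section 4, independently of the other three.

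\section{Optimal interior regularity}

\begin{defi}
Let the $f_j$ be bounded. Functions $u_1\ge\dots\ge u_N$ in $H^1_{loc}(\Omega)$ form a \emph{solution} if no compactly supported $H^1$ perturbation that preserves the order decreases $\mathcal F$.
\end{defi}

We write $|D^2v|$ for the operator norm of the Hessian. Besides the strong maximum principle, we need two facts about the Poisson equation, see \cite[Chapters 4 and 9]{GT}.
\begin{itemize}
\item[(E1)] If $v\in H^1_{loc}(\Omega)$ has bounded Laplacian, then $v\in W^{2,q}_{loc}(\Omega)$ for all $q<\infty$, and $\|v\|_{C^{1,\alpha}(\Omega')}\le C(\|v\|_{L^\infty(\Omega)}+\|\Delta v\|_{L^\infty(\Omega)})$ for $\Omega'\Subset\Omega$.
\item[(E2)] If $g\in C^\alpha(\R^d)$ is supported in a ball of radius $R$, then its Newtonian potential $v$ is $C^2$ and satisfies $\Delta v=g$ and $|D^2v|\le C(d,\alpha,R)\|g\|_{C^\alpha}$ in $\R^d$. Also, $D^2v\to0$ at infinity.
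\end{itemize}

The Euler--Lagrange conditions are best expressed through
$$\mu_k:=\sum_{j\le k}(f_j-\Delta u_j),\qquad 0\le k\le N.$$
They are known \cite{CV,ARS}, and we include a proof to keep the paper self-contained.

\begin{lem}\label{EL}
A solution satisfies $|\Delta u_j|\le L:=\max_l\|f_l\|_{L^\infty}$, and in particular is $C^1$. Moreover $\mu_0=\mu_N=0$, and for $0<k<N$,
$$\mu_k\ge0\ \text{ in }\Omega,\qquad\mu_k=0\ \text{ in }\{u_k>u_{k+1}\}.$$
\end{lem}

\begin{proof}
Let $\varphi\in C_c^\infty(\Omega)$ and $t\in\R$. Add $t\varphi$ to $u_j$, and sort the resulting $N$ functions pointwise into $u_1^*\ge\dots\ge u_N^*$. Sorting is a finite sequence of operations $(a,b)\mapsto(\max\{a,b\},\min\{a,b\})$, so it preserves $H^1_{loc}$ and the total Dirichlet energy. It is also monotone and preserves the sum. Hence the differences $u_l^*-u_l$ all have the sign of $t\varphi$, and $\sum_l|u_l^*-u_l|=|t\varphi|$. By minimality,
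$$0\le\int2t\,\nabla u_j\cdot\nabla\varphi+t^2|\nabla\varphi|^2+2L|t\varphi|.$$
Letting $t\to0^\pm$ gives $|\int\nabla u_j\cdot\nabla\varphi|\le L\int|\varphi|$, that is, $|\Delta u_j|\le L$. By (E1), $u_j\in C^1$.

Next add $t\varphi$ to each of $u_1,\dots,u_k$. The first variation of $\mathcal F$ is $2\int\mu_k\varphi$. The order is preserved if $t\varphi\ge0$. It is preserved for all small $|t|$ if $k=N$, or if $\varphi$ is supported in $\{u_k>u_{k+1}\}$. The remaining claims follow.
\end{proof}

The key step is an estimate in the whole space.

\begin{prop}\label{key}
Let $w_1\ge\dots\ge w_N$ be continuous functions with compact support in $\R^d$. Let $v_1,\dots,v_N\in C^2(\R^d)$ satisfy $|D^2v_j|<M$, and $D^2v_j\to0$ at infinity. Put
$$z_k=\sum_{j\le k}(w_j-v_j),\qquad0\le k\le N.$$
Suppose that $z_N=0$, and that for $0<k<N$ the function $z_k$ is superharmonic in $\R^d$ and harmonic in $\{w_k>w_{k+1}\}$. Then $|D^2w_j|\le(1+dN^2/4)M$ for all $j$.
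\end{prop}

\begin{proof}
Fix $h\in\R^d\setminus\{0\}$, and write $\delta g(x)=|h|^{-2}\big(g(x+h)+g(x-h)-2g(x)\big)$. We claim that
$$\Phi_k:=\delta z_k+Mk(N-k)\ge0\quad\text{for all }k.$$

Suppose that $m:=\inf_{x,k}\Phi_k(x)$ is negative. We have $\Phi_0=\Phi_N=0$, and $\Phi_k\to Mk(N-k)$ at infinity. So the set $S=\{\Phi_k=m\}$ is non-empty and compact for some $0<k<N$. At any $x\in S$,
\begin{align*}
0\ge2\Phi_k-\Phi_{k-1}-\Phi_{k+1}&=\delta(w_k-w_{k+1})-\delta(v_k-v_{k+1})+2M\\
&>\delta(w_k-w_{k+1}).
\end{align*}
A non-negative function cannot have a negative second difference at one of its zeros, so $w_k(x)>w_{k+1}(x)$. Thus $z_k$ is harmonic near $x$. Its translates are superharmonic, hence $\Phi_k$ is superharmonic near $x$. By the strong maximum principle, $\Phi_k=m$ near $x$. So $S$ is also open, which is impossible. This proves the claim.

Letting $h\to0$ along a unit vector $e$, we get $\partial_{ee}z_k\ge-MN^2/4$ as distributions. Using this in $d-1$ orthonormal directions perpendicular to $e$, together with $\Delta z_k\le0$, we get $\partial_{ee}z_k\le(d-1)MN^2/4$. Since $w_j=v_j+z_j-z_{j-1}$, the estimate follows.
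\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $A$ be the maximum on the right-hand side. We may assume $0<A<\infty$. Take $0\le\eta\in C_c^\infty(\Omega)$ with $\eta=1$ near $K$, and set
$$w_j=\eta u_j,\qquad g_j=\eta f_j+2\nabla\eta\cdot\nabla u_j+u_j\Delta\eta.$$
By Lemma \ref{EL} and (E1), $\|g_j\|_{C^\alpha(\R^d)}\le CA$. By (E2), the Newtonian potential $v_j$ of $g_j$ is as in Proposition \ref{key}, with $M=CA$. These constants do not depend on $N$.

Now $\Delta(w_j-v_j)=\eta(\Delta u_j-f_j)$, so that
$$\Delta z_k=-\eta\mu_k.$$
By Lemma \ref{EL}, $z_k$ is superharmonic, and harmonic in $\{w_k>w_{k+1}\}$. Finally, $\sum w_j$ has compact support, so it is the Newtonian potential of its Laplacian $\sum g_j$. This says that $z_N=0$. Proposition \ref{key} gives $|D^2w_j|\le CN^2A$ in $\R^d$. As $w_j$ has compact support and equals $u_j$ near $K$, the proof is complete.
\end{proof}

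\section{Monotonicity formula and homogeneity of blow-ups}

In this section we take $p=0$ and write $u_j^r=T_{0,r}u_j$. A dot denotes the derivative in $r$, so that $\dot u_j^r=\frac1r(x\cdot\nabla u_j^r-2u_j^r)$.

\begin{proof}[Proof of Theorem \ref{T2}]
A change of variables gives
$$W(r)=\int_{B_1}\sum(|\nabla u_j^r|^2+2f_ju_j^r)-2\int_{\partial B_1}\sum(u_j^r)^2.$$
By Theorem \ref{T1}, the integrands are locally Lipschitz in $(r,x)$. So $W$ is locally Lipschitz, and for a.e.\ $r$ we may differentiate under the integral and integrate by parts:
$$W'(r)=2\int_{B_1}\sum(f_j-\Delta u_j^r)\,\dot u_j^r+2r\int_{\partial B_1}\sum(\dot u_j^r)^2.$$
After summation by parts, the first integrand is $\sum_{0<k<N}\mu_k(rx)(\dot u_k^r-\dot u_{k+1}^r)$. Where $u_k^r>u_{k+1}^r$, the first factor vanishes. Elsewhere the non-negative function $u_k^r-u_{k+1}^r$ vanishes with its gradient, and so does the second factor.

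Only the boundary term remains, and scaling back turns it into the stated expression. This expression is continuous in $r$, so the formula holds for every $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
At the origin all the $u_j$ have the same value and the same gradient, and these are zero by (NA). By Theorem \ref{T1}, the $u_j^r$ stay bounded in $C^{1,1}$ on each ball as $r\to0$. Hence subsequences converge in $C^1_{loc}(\R^d)$, and the monotone function $W$ has a finite limit at $0$. For $0<a<b$, Theorem \ref{T2} gives
$$2\int_{B_b\setminus B_a}|x|^{-d-4}\sum(x\cdot\nabla u_j^r-2u_j^r)^2=W(br)-W(ar)\to0.$$
So any limit $v$ of $u_j^r$ satisfies $x\cdot\nabla v=2v$.
\end{proof}

\section{Classification in the plane}

Let $\{u_j\}$ be a solution in $\R^2$, homogeneous of degree $2$, with constant forces $f_1>\dots>f_N$. We restrict everything to the unit circle and regard it as a $2\pi$-periodic function of the angle $\omega$. Then $u_j\in W^{2,q}_{loc}(\R)$ and $\Delta u_j=u_j''+4u_j$. We put $u_0=+\infty$, and define the \emph{group} of the $k$th membrane by
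$$G_k(\omega)=\{j:u_j(\omega)=u_k(\omega)\}.$$
On the set where $G_k=\{s,\dots,l\}$, Lemma \ref{EL} gives $\mu_{s-1}=\mu_l=0$. Also, the Laplacians of $W^{2,q}$ functions agree a.e.\ where the functions agree. Therefore
\begin{equation}\label{avg}
\Delta u_k=\frac1{\#G_k}\sum_{j\in G_k}f_j\quad\text{a.e.}
\end{equation}

\begin{lem}\label{mom}
We have $\int_0^{2\pi}\Delta u_k\,e^{2i\omega}d\omega=0$. If $u_k=u_{k+1}$ at $\omega=a$ and at $\omega=b$, then
$$\int_a^b(\Delta u_k-\Delta u_{k+1})\,e^{2i\omega}d\omega=0.$$
\end{lem}

\begin{proof}
Integrate $(\phi''+4\phi)e^{2i\omega}=\big((\phi'-2i\phi)e^{2i\omega}\big)'$. In the first case $\phi=u_k$ is periodic. In the second, $\phi=u_k-u_{k+1}\ge0$ vanishes with its derivative at $a$ and $b$.
\end{proof}

The classification rests on one proposition.

\begin{prop}\label{half}
Let $1\le k\le N$, and let $I$ be an open interval with $0<|I|\le\pi$ on which $u_{k-1}>u_k$ a.e. Suppose that, for some constant $c>f_k$,
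\begin{equation}\label{orth}
\int_I(c-\Delta u_k)\,e^{2i\omega}d\omega=0.
\end{equation}
Then $|I|=\pi$, and $G_k$ is a.e.\ constant on $I$.
\end{prop}

\begin{proof}
We use downward induction on $k$, so assume the result for all larger indices. For $k\le l\le N$, let $I_l=I\cap\{u_k=u_l\}$, and let $m_l$ be the average of $f_k,\dots,f_l$. Put $m_{k-1}=c$. Then $I=I_k\supset\dots\supset I_N$ and $m_{k-1}>\dots>m_N$, and \eqref{avg} reads
\begin{equation}\label{layer}
c-\Delta u_k=\sum_{l=k}^N(m_{l-1}-m_l)\chi_{I_l}\quad\text{a.e.\ on }I.
\end{equation}

\textit{Claim: each $I_l$ is an interval, possibly a point or empty.} Otherwise there is $l\ge k$ such that $I_l$ is an interval and $I_{l+1}$ is not. Then some component $J$ of $\{u_l>u_{l+1}\}$ lies between two points of $I_{l+1}$. In particular $J\subset I_l$ and $|J|<\pi$. Almost everywhere on $J$ we have $\Delta u_l=m_l>f_{l+1}$. By Lemma \ref{mom}, the induction hypothesis applies to $u_{l+1}$ on $J$ with the constant $m_l$. It gives $|J|=\pi$, a contradiction.

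Let $\alpha_l<\beta_l$ be the endpoints of those $I_l$ that have positive length. By \eqref{orth}, \eqref{layer} and \eqref{arc},
$$\sum(m_{l-1}-m_l)\,\sin|I_l|\;e^{i(\alpha_l+\beta_l)}=0,$$
where the sum runs over these $l$. The coefficients are non-negative. Since the intervals are nested, two of the angles $\alpha_l+\beta_l$ differ by at most the difference of the corresponding lengths, which is less than $\pi$. So the vectors $e^{i(\alpha_l+\beta_l)}$ lie strictly on one side of a line through the origin, and every coefficient must vanish.

Hence each $I_l$ has length $0$ or $\pi$. As $I_k=I$, both conclusions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The set $\{u_1>u_2\}$ is non-empty, and $\Delta u_1=f_1$ there. By Lemma \ref{mom} and Proposition \ref{half} with $k=2$ and $c=f_1$, none of its components is shorter than $\pi$. After a rotation, $G_1=\{1\}$ on $(0,\pi)$.

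Call $(0,\pi)$ and $(\pi,2\pi)$ the two \emph{halves}. We observe:
\begin{itemize}
\item[$(*)$] If $G_k$ is a.e.\ constant on one half and $u_{k-1}>u_k$ a.e.\ on the other, then $G_k$ is a.e.\ constant on each half.
\end{itemize}
Indeed, $e^{2i\omega}$ has integral zero over each half, and $\Delta u_k$ is constant on the first. By Lemma \ref{mom}, \eqref{orth} holds on the second for every $c$, and Proposition \ref{half} applies.

By $(*)$, $G_1$ is a.e.\ constant on each half. Suppose the same is true of $G_k$ for some $k<N$. Then on each half, either $u_k\equiv u_{k+1}$, or $u_k>u_{k+1}$ a.e.

The first alternative cannot hold on both halves, since the origin lies on $\partial\{u_k>u_{k+1}\}$. If the second held on both, \eqref{avg} would give $\Delta u_k\ge f_k>f_{k+1}\ge\Delta u_{k+1}$ a.e. By connectedness, $u_k=u_{k+1}$ at two points $a<b$ with $b-a<\pi/2$. Then
$$\int_a^b(\Delta u_k-\Delta u_{k+1})\cos(2\omega-a-b)\,d\omega>0,$$
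contrary to Lemma \ref{mom}. So $G_{k+1}=G_k$ on one half, and $u_k>u_{k+1}$ a.e.\ on the other. By $(*)$, $G_{k+1}$ is a.e.\ constant on each half, and the induction continues.

Thus, for each $k<N$, the function $\phi=u_k-u_{k+1}$ vanishes on one half, and on the other solves $\phi''+4\phi=\sigma_k$ for a constant $\sigma_k>0$. Since $\phi(\pi)=\phi'(\pi)=0$, it equals $\frac{\sigma_k}2\sin^2\omega$ there. In the plane this means
$$u_k-u_{k+1}=\frac{\sigma_k}2(x_2)_+^2\qquad\text{or}\qquad u_k-u_{k+1}=\frac{\sigma_k}2(x_2)_-^2,$$
so every free boundary is $\{x_2=0\}$.

Finally, $P=\frac1N\sum u_j$ has constant Laplacian in $\R^2$. It is therefore smooth, and being homogeneous of degree $2$, it is a quadratic polynomial. Each $u_j-P$ is a linear combination of the differences $u_k-u_{k+1}$, which gives the stated form.
\end{proof}

\begin{rem}
Theorem \ref{T4} classifies the planar blow-up profiles just as in \cite{SY1}. This section used only the conclusions of Lemma \ref{EL}, and they pass to locally uniform limits. Under (ND) they give $\Delta(u_k-u_{k+1})\ge\theta$ in $\{u_k>u_{k+1}\}$. The usual comparison with a paraboloid then yields $\sup_{B_r(p)}(u_k-u_{k+1})\ge\theta r^2/(2d)$ at a free boundary point $p$, so the origin remains on every free boundary of the limit. If a profile is not connected at some index $k$, then $\mu_k=0$ a.e., and the families $\{u_j\}_{j\le k}$ and $\{u_j\}_{j>k}$ can be classified separately.
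\end{rem}

\begin{thebibliography}{SY3}

\bibitem[ARS]{ARS} A. Azevedo, J. F. Rodrigues, L. Santos, \emph{The $N$-membranes problem for quasilinear degenerate systems}, Interfaces Free Bound. 7 (2005), 319--337.

\bibitem[BK]{BK} H. Brezis, D. Kinderlehrer, \emph{The smoothness of solutions to nonlinear variational inequalities}, Indiana Univ. Math. J. 23 (1974), 831--844.

\bibitem[CV]{CV} M. Chipot, G. Vergara-Caffarelli, \emph{The $N$-membranes problem}, Appl. Math. Optim. 13 (1985), 231--249.

\bibitem[EF]{EF} L. C. Evans, A. Friedman, \emph{Optimal stochastic switching and the Dirichlet problem for the Bellman equation}, Trans. Amer. Math. Soc. 253 (1979), 365--389.

\bibitem[F]{F} J. Frehse, \emph{On the regularity of the solution of a second order variational inequality}, Boll. Un. Mat. Ital. (4) 6 (1972), 312--315.

\bibitem[GT]{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

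\bibitem[LR]{LR} E. Lindgren, A. Razani, \emph{The $N$-membranes problem}, Bull. Iranian Math. Soc. 35 (2009).

\bibitem[SY1]{SY1} O. Savin, H. Yu, \emph{On the multiple membranes problem}, J. Funct. Anal. 277 (2019); numbering as in arXiv:1801.05523.

\bibitem[SY2]{SY2} O. Savin, H. Yu, \emph{Free boundary regularity in the triple membrane problem}, Ars Inven. Anal. (2021), Paper No. 3.

\bibitem[SY3]{SY3} O. Savin, H. Yu, \emph{Free boundary regularity in the multiple membrane problem in the plane}, arXiv:2109.10182.

\bibitem[Sil]{Sil} L. Silvestre, \emph{The two membranes problem}, Comm. Partial Differential Equations 30 (2005), 245--257.

\bibitem[WZ]{WZ} Z. Wang, X. Zhou, \emph{Improved $C^{1,1}$ regularity for multiple membranes problem}, arXiv:2308.00172.

\bibitem[W]{W} G. S. Weiss, \emph{A homogeneity improvement approach to the obstacle problem}, Invent. Math. 138 (1999), 23--50.

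\end{thebibliography}

\end{document}
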